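\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bal}{\textsc{Balance}}

\title{Envy-Free Cake-Cutting for Four Agents by Balancing Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connected envy-free cake-cutting asks for a division of $[0,1]$ into intervals, one per agent, such that nobody would rather have someone else's interval. Hollender and Rubinstein (2023) proved that for four agents with monotone Lipschitz valuations, envy at most $\eps$ can be achieved with $O(\log^3(1/\eps))$ value queries.

We give a short, self-contained proof of their theorem, with the stronger bound $O(\log^2(1/\eps))$. The agents' preferences are summed into one demand for each piece. A single inequality then shows that, for every position of the middle cut, there is exactly one way to equalize the two demands on its left and the two demands on its right, and that bisection finds it. A second bisection places the middle cut, and Hall's theorem assigns the pieces.
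\end{abstract}

\section{Introduction}

Cake-cutting, which goes back to Steinhaus~\cite{Ste48}, is the basic model for sharing a divisible resource among people who value its parts differently. The resource is the interval $[0,1]$. An allocation is \emph{connected} if each agent gets one interval, and \emph{envy-free} if each agent likes her interval at least as much as every other one. Topological arguments show that both requirements can be met together~\cite{Str80,Woo80,Su99}, but from three agents on, no finite protocol of value and cut queries always meets them~\cite{Str08}. One therefore tolerates envy $\eps$ and asks whether the number of queries can be polynomial in $\log(1/\eps)$.

For monotone valuations, Deng, Qi, and Saberi~\cite{DQS12} achieved this for three agents. The case of four agents, which Br\^anzei and Nisan~\cite{BN22} had conjectured to be hard, was solved by Hollender and Rubinstein~\cite{HR23} with $O(\log^3(1/\eps))$ value queries. They first make the valuations strictly monotone and piecewise linear. They then construct a path of divisions along which one agent stays indifferent between two or three favorite pieces. Case analyses show that the path can be continued up to an envy-free division, that its speed is bounded, and that the relevant divisions can be computed.

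Two recent papers obtain the same bound for five agents, and hence for four. Filos-Ratsikas, Hollender, Latifian, and Tyrovolas~\cite{FHLT26} give a simpler approach that is the closest to ours. They fix an anchor cut and attach to it a unique family of pieces that remains assignable whichever agent leaves. To make this family exist they allow gaps between the pieces, already for four agents, and they compute it by enumerating indifference graphs. Mackenzie and Suzuki~\cite{MS26} build a two-parameter family of divisions from order statistics of the agents' marks and search it by winding numbers.

\paragraph*{Our contribution.}
We reprove the four-agent theorem and save a logarithmic factor: $O(\log^2(1/\eps))$ value queries suffice (Theorem~\ref{thm:main}). The proof uses only the intermediate value theorem and Hall's theorem. It needs no preprocessing of the valuations and no gaps in the cake, and it never distinguishes cases according to which agent prefers which piece. The same algorithm also yields the $O(\log^2(1/\eps))$ bound of~\cite{HR23} for additive valuations in the Robertson--Webb model (Section~\ref{sec:rw}). The hardness results of~\cite{HR23} for non-monotone valuations are a separate matter, which we do not revisit.

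\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
\textbf{source} & \textbf{agents} & \textbf{value queries}\\
\hline
\cite{DQS12} & 3 & $O(\log^2(1/\eps))$\\
\cite{HR23} & 4 & $O(\log^3(1/\eps))$\\
\cite{FHLT26,MS26} & 5 & $O(\log^3(1/\eps))$\\
Theorem~\ref{thm:main} & 4 & $O(\log^2(1/\eps))$\\
\hline
\end{tabular}
\caption{\textbf{Upper bounds for monotone $1$-Lipschitz valuations.}}
\end{table}

\paragraph*{Open problems and future directions.}
\begin{itemize}
\item Are $O(\log(1/\eps))$ value queries enough for four monotone agents?
\item Does balancing demands give an equally short proof for five agents? Our argument uses the fact that, with the middle cut fixed, every piece has only one movable endpoint.
\end{itemize}

\paragraph*{Further related work.}
The use of Hall's theorem in cake-cutting goes back to Woodall~\cite{Woo80}. Combining it with averaged preferences is an established technique in existence proofs~\cite{AFP18,MeS19}. It was used algorithmically for three groups of agents by Igarashi and Meunier~\cite{IM21} and by Hollender, Lawrence, and Segal-Halevi~\cite{HLS23}, and it also appears in~\cite{MS26}. An outer search over one cut, with the other cuts following continuously, is the outline of Stromquist's three-agent procedure~\cite{Str80} and of~\cite{FHLT26}. Our fractional shares are a Euclidean projection onto the simplex, known as sparsemax~\cite{MA16}. Our inner search is similar in spirit to the planar fixed-point bisection of Shellman and Sikorski~\cite{SS02}. What we add is the choice of demands that makes Lemma~\ref{lem:key} true, and the way this lemma is used.

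For four \emph{additive} agents, Mackenzie and Suzuki~\cite{MS26} give a separate protocol with the optimal $O(\log(1/\eps))$ Robertson--Webb queries. We do not match that bound, and we have not examined whether their protocol adapts to monotone valuations. They also prove a polynomial lower bound for seven agents.

\section{Technical Overview}

Each agent spreads one unit of demand over the pieces that are within $\eps$ of her best one. A further unit is spread according to length, as if by a fifth agent who will receive nothing. The total demand is $5$, and it is enough to give every piece demand greater than $1$. We aim for $5/4$ each, which leaves a constant margin for error.

Fix the middle cut and move the other two in any way. On each side, one piece grows and the other shrinks. By monotonicity, demand can only flow towards the two pieces that grow, and the length term makes the flow at least as large as the distance moved. This has two consequences:
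\begin{itemize}
\item Only one choice of the outer cuts equalizes the two left demands and the two right demands, and it is a Lipschitz function of the middle cut.
\item For any other choice, the side with the larger imbalance correctly indicates which way its cut must move. So one evaluation of the demands halves the range of one outer cut.
\end{itemize}
A binary search on the middle cut then equalizes the two sides.

\section{Preliminaries}

Agent $i\in\{1,2,3,4\}$ has value $v_i(a,b)\in[0,1]$ for the interval $[a,b]$, with $v_i(a,b)=0$ if $b\le a$. For $P=[a,b]$ we also write $v_i(P)$, and $|P|=b-a$. As in~\cite{HR23}, the valuations are
\begin{itemize}
\item \emph{monotone}: $v_i(P)\le v_i(Q)$ if $P\subseteq Q$;
\item \emph{$1$-Lipschitz}: $|v_i(a,b)-v_i(a',b')|\le|a-a'|+|b-b'|$.
\end{itemize}
A \emph{division} is a triple $x=(\ell,m,r)$ with $0\le\ell\le m\le r\le1$. Its pieces are $P_1=[0,\ell]$, $P_2=[\ell,m]$, $P_3=[m,r]$, and $P_4=[r,1]$. We use the norm $\|x-x'\|=|\ell-\ell'|+|m-m'|+|r-r'|$. Between $x$ and $x'$, the length and the values of each piece change by at most $\|x-x'\|$.

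\paragraph*{Envy-freeness.}
A connected allocation is a division together with a bijection $\pi$ from agents to pieces. It is \emph{$\eps$-envy-free} if $v_i(P_{\pi(i)})\ge v_i(P_k)-\eps$ for all $i,k$. Throughout, $0<\eps\le1/2$.

\paragraph*{Query complexity.}
A \emph{value query} returns $v_i(a,b)$ for an agent and an interval of the algorithm's choice. The cost of an algorithm is its number of queries.

\paragraph*{Matchings.}
We use Hall's theorem~\cite{Hal35} in the following form. A bipartite graph between four agents and four pieces has a perfect matching if every set $S$ of pieces has at least $|S|$ neighbors.

\section{Balanced Divisions for Four Monotone Agents}\label{sec:balanced}

In this section we define the demands and show that each middle cut determines one balanced division.

\paragraph*{Demands.}
For a division $x$, define the \emph{threshold} of agent $i$ and her \emph{share} in piece $j$ by
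\[
\theta_i=\max_{\emptyset\ne S\subseteq\{1,2,3,4\}}\frac{\sum_{j\in S}v_i(P_j)-\eps}{|S|},
\qquad
p_{ij}=\frac{\max\{v_i(P_j)-\theta_i,\,0\}}{\eps}.
\]
The threshold is chosen so that the largest of the sums $\sum_{j\in S}(v_i(P_j)-\theta_i)$ equals $\eps$. The largest sum is the sum of the positive terms, so $\sum_jp_{ij}=1$. The \emph{demand} for piece $j$ is
\[
d_j(x)=|P_j|+\sum_{i=1}^4p_{ij}.
\]
We record three properties, with $K:=9/\eps$.
\begin{enumerate}
\item[(D1)] The four demands sum to $5$.
\item[(D2)] A piece of length zero has the smallest demand. Indeed, its length and all its values are smallest, and hence so are the shares in it.
\item[(D3)] Each $d_j$ is $K$-Lipschitz. Indeed, if $\|x-x'\|=t$, then $\theta_i$, being a maximum of shifted averages of values, changes by at most $t$. So $p_{ij}$ changes by at most $2t/\eps$, and $d_j$ by at most $t+8t/\eps\le Kt$.
\end{enumerate}

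\begin{lemma}\label{lem:hall}
If $d_j(x)>1$ for all $j$, then the pieces of $x$ can be assigned in an $\eps$-envy-free way.
\end{lemma}

\begin{proof}
Join agent $i$ to piece $j$ if $p_{ij}>0$. In that case $v_i(P_j)>\theta_i\ge v_i(P_k)-\eps$ for all $k$, so any perfect matching is $\eps$-envy-free. Each agent's shares sum to $1$, so the number of neighbors of a nonempty set $S$ of pieces is at least
\[
\sum_{i}\sum_{j\in S}p_{ij}=\sum_{j\in S}d_j(x)-\sum_{j\in S}|P_j|>|S|-1 .
\]
This number is an integer, so Hall's theorem applies.
\end{proof}

\paragraph*{Balancing.}
Define the left and right \emph{imbalances}
\[
f=d_1-d_2,\qquad g=d_3-d_4 .
\]
Both are $2K$-Lipschitz. A division is \emph{balanced} if $f=g=0$ there. The next lemma is the only place where monotonicity of the valuations is used.

\begin{lemma}\label{lem:key}
Let $x=(\ell,m,r)$ and $x'=(\ell',m,r')$ be divisions with the same middle cut. Let $\sigma,\tau\in\{-1,+1\}$ satisfy $\sigma(\ell-\ell')\ge0$ and $\tau(r-r')\ge0$. Then
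\[
\sigma\big(f(x)-f(x')\big)+\tau\big(g(x)-g(x')\big)\ \ge\ 2\|x-x'\| .
\]
\end{lemma}

\begin{proof}
Let $G$ consist of piece $1$ if $\sigma=+1$ and piece $2$ otherwise, together with piece $3$ if $\tau=+1$ and piece $4$ otherwise. By (D1),
\[
\sigma f+\tau g=2\sum_{j\in G}d_j-5 .
\]
As we pass from $x'$ to $x$, the pieces in $G$ weakly grow under inclusion and the other two weakly shrink. The total length of $G$ increases by exactly $\|x-x'\|$. It remains to check that no agent's total share in $G$ decreases. If her threshold does not increase, then neither of her shares in $G$ decreases. If her threshold increases, then neither of her shares outside $G$ increases, and her shares always sum to $1$.
\end{proof}

Note that when $\ell=\ell'$, the lemma holds for both values of $\sigma$, and likewise for $\tau$ when $r=r'$.

\begin{lemma}\label{lem:path}
For each $m\in[0,1]$ there is exactly one balanced division $x^*(m)$ with middle cut $m$. The map $m\mapsto x^*(m)$ is $5K$-Lipschitz.
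\end{lemma}

\begin{proof}
Fix $m$ and $\ell\in[0,m]$. Adding the inequalities of Lemma~\ref{lem:key} for $\sigma=+1$ and $\sigma=-1$ shows that $g(\ell,m,r)$ is strictly increasing in $r$. By (D2), $g(\ell,m,m)\le0\le g(\ell,m,1)$. So there is a unique zero $r(\ell)\in[m,1]$. The function $r(\cdot)$ is continuous, since it is bounded and its graph is closed. By (D2) again, $f(0,m,r(0))\le0\le f(m,m,r(m))$, and the intermediate value theorem gives a balanced division.

Now let $x=(\ell,m,r)$ and $x'=(\ell',m',r')$ be balanced, with $t:=m'-m\ge0$. The division $y=(\ell,m',\max\{r,m'\})$ satisfies $\|y-x\|\le2t$, so $|f(y)|$ and $|g(y)|$ are at most $4Kt$. Lemma~\ref{lem:key} for $y$ and $x'$ gives $\|y-x'\|\le4Kt$. Hence $\|x-x'\|\le(4K+2)t\le5Kt$. The case $t=0$ gives uniqueness.
\end{proof}

The last lemma says how to locate $x^*(m)$ from the imbalances.

\begin{lemma}\label{lem:direction}
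Let $x=(\ell,m,r)$ be a division and write $x^*(m)=(\ell^*,m,r^*)$. If $|f(x)|\ge|g(x)|$, then:
\begin{enumerate}
\item[(a)] $f(x)>0$ if $\ell>\ell^*$, and $f(x)<0$ if $\ell<\ell^*$;
\item[(b)] $\|x-x^*(m)\|\le3K|\ell-\ell^*|$.
\end{enumerate}
The same holds with the roles of $(f,\ell,\ell^*)$ and $(g,r,r^*)$ exchanged.
\end{lemma}

\begin{proof}
(a) Let $\ell\ne\ell^*$ and let $\sigma$ be the sign of $\ell-\ell^*$. Lemma~\ref{lem:key} for $x$ and $x^*(m)$ gives $\sigma f(x)+|g(x)|>0$. Thus $\sigma f(x)>-|f(x)|$, which forces $\sigma f(x)>0$.

(b) Apply Lemma~\ref{lem:key} to $y=(\ell^*,m,r)$ and $x^*(m)$. Their left cuts agree, so we may choose $\sigma$ with $\sigma f(y)=-|f(y)|$. We get
\[
2|r-r^*|\ \le\ |g(y)|-|f(y)|\ \le\ |g(x)|-|f(x)|+4K|\ell-\ell^*|\ \le\ 4K|\ell-\ell^*| .
\]
Hence $\|x-x^*(m)\|\le(1+2K)|\ell-\ell^*|\le3K|\ell-\ell^*|$.

The exchanged statement has the same proof, because Lemma~\ref{lem:key} treats the two sides alike.
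\end{proof}

\section{An Efficient Algorithm for Four Monotone Agents}\label{sec:algo}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given four monotone $1$-Lipschitz valuations, makes $O(\log^2(1/\eps))$ value queries and returns a connected $\eps$-envy-free allocation of the whole cake.
\end{theorem}

\subsection{The Algorithm}

Let $\delta:=1/(50K^2)$. The following subroutine approximates $x^*(m)$.

\paragraph*{Subroutine $\Bal(m)$.}
Start with $I=[0,m]$ and $J=[m,1]$, and repeat:
\begin{enumerate}
\item Let $\ell$ and $r$ be the midpoints of $I$ and $J$, and compute the demands at $x=(\ell,m,r)$.
\item If $|f(x)|\ge|g(x)|$, work on $I$. If $|I|\le\delta$, return $x$. Otherwise keep the part of $I$ to the left of $\ell$ if $f(x)>0$, and the part to the right if $f(x)\le0$.
\item If instead $|f(x)|<|g(x)|$, do the same with $J,r,g$ in place of $I,\ell,f$.
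\end{enumerate}

\paragraph*{Main loop.}
Start with $[m^-,m^+]=[0,1]$, and repeat:
\begin{enumerate}
\item Let $m$ be the midpoint of $[m^-,m^+]$ and let $x=\Bal(m)$.
\item If $m^+-m^-\le\delta$, output $x$ with the assignment given by Lemma~\ref{lem:hall}, and stop.
\item Set $m^+:=m$ if $d_1(x)>5/4$, and $m^-:=m$ otherwise.
\end{enumerate}

\subsection{Number of Value Queries}

The shares and demands at a division are computed from $16$ value queries. Each of the three search intervals is halved at most $N:=\lceil\log_2(1/\delta)\rceil=O(\log(1/\eps))$ times before its length is at most $\delta$. So a call to $\Bal$ has at most $2N+1$ rounds, and there are at most $N+1$ calls. The total is at most $16(2N+1)(N+1)=O(\log^2(1/\eps))$ queries.

\subsection{Proof of Correctness}

By Lemma~\ref{lem:direction}(a), the intervals $I$ and $J$ in $\Bal(m)$ always contain the left and right cuts of $x^*(m)$. By Lemma~\ref{lem:direction}(b), the returned division $x$ is therefore within $3K\delta$ of $x^*(m)$. So (D3) gives
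\begin{equation}\label{eq:error}
|d_j(x)-d_j(x^*(m))|\le3K^2\delta\qquad\text{for all }j.
\end{equation}

Let $h(m)=d_1(x^*(m))$. The demands at $x^*(m)$ are
\[
h(m),\quad h(m),\quad \tfrac52-h(m),\quad \tfrac52-h(m).
\]
By (D2), $h(0)\le5/4\le h(1)$. Together with~\eqref{eq:error}, this shows that the main loop maintains
\[
h(m^-)\le\tfrac54+3K^2\delta
\qquad\text{and}\qquad
h(m^+)\ge\tfrac54-3K^2\delta .
\]
The function $h$ is $5K^2$-Lipschitz by (D3) and Lemma~\ref{lem:path}. In the last round $m$ is within $\delta$ of both $m^-$ and $m^+$, so $|h(m)-5/4|\le8K^2\delta$. Using~\eqref{eq:error} once more, every demand at the output division is at least
\[
\tfrac54-11K^2\delta=\tfrac54-\tfrac{11}{50}>1 .
\]
Lemma~\ref{lem:hall} thus applies, and Theorem~\ref{thm:main} is proved.\qed

\begin{remark}
All cuts are dyadic numbers with $O(\log(1/\eps))$ bits, and the demands are obtained from $\eps$, the cuts, and the query answers by a constant number of arithmetic operations and comparisons. So the algorithm runs in polynomial time when $\eps$ is rational and the valuations can be evaluated in polynomial time.
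\end{remark}

\section{An Efficient Algorithm in the Robertson--Webb Model}\label{sec:rw}

In this model~\cite{WS07} the valuations are additive and continuous, with $v_i(0,1)=1$, and no Lipschitz bound is known. Besides value queries, we may ask \emph{cut queries}: given $i$, $a$, and $\alpha\le v_i(a,1)$, return a point $c$ with $v_i(a,c)=\alpha$. We recover the bound of~\cite{HR23} by measuring length with the agents' average valuation.

\begin{theorem}
With four additive valuations, $O(\log^2(1/\eps))$ value and cut queries suffice to find a connected $\eps$-envy-free allocation.
\end{theorem}

\begin{proof}
The map $\varphi(t)=\frac14\sum_iv_i(0,t)$ is continuous and nondecreasing from $[0,1]$ onto $[0,1]$. For $a\le b$ we have $0\le v_i(a,b)/4\le\varphi(b)-\varphi(a)$. By additivity, the formula $w_i(\varphi(a),\varphi(b))=v_i(a,b)/4$ therefore defines a monotone $1$-Lipschitz valuation $w_i$. We run the algorithm on $w_1,\dots,w_4$ with tolerance $\eps/4$, storing a preimage under $\varphi$ with each point. Values and lengths of intervals between stored points then cost $O(1)$ value queries.

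New points arise only as midpoints of intervals between stored points. The proof of correctness allows any point of the interval in place of its midpoint. The query bound changes by only a constant factor if each of the two parts has at least $1/8$ of the length. To split $[\varphi(a),\varphi(b)]$ in this way, choose the agent $i$ with the largest $v_i(a,b)$ and ask her for $c$ with $v_i(a,c)=v_i(a,b)/2$; if $v_i(a,b)=0$, take $c=a$. Then $c\in[a,b]$, and both $\varphi(c)-\varphi(a)$ and $\varphi(b)-\varphi(c)$ are at least
\[
v_i(a,b)/8\ \ge\ (\varphi(b)-\varphi(a))/8 .
\]
Each split costs $O(1)$ queries. The stored preimages of the three output cuts, with the same assignment, form an $\eps$-envy-free allocation for $v_1,\dots,v_4$.
\end{proof}

\end{document}
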